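\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=25mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\newtheorem{propo}{Proposition}[section]
\newtheorem{lemma}[propo]{Lemma}
\newtheorem{theo}[propo]{Theorem}
\newcommand{\SL}{\mathrm{SL}}\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SU}{\mathrm{SU}}\newcommand{\GU}{\mathrm{GU}}
\newcommand{\Sp}{\mathrm{Sp}}\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\FF}{\mathbb F}\newcommand{\UC}{\mathcal U}\newcommand{\QC}{\mathcal Q}
\newcommand{\lan}{\langle}\newcommand{\ran}{\rangle}
\newcommand{\al}{\alpha}\newcommand{\be}{\beta}\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}\newcommand{\om}{\omega}\newcommand{\lam}{\lambda}

\begin{document}
\title[The exact degree of minimal polynomials]{The exact degree of minimal
polynomials of $p$-elements of finite groups of Lie type}
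\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $g$ be a semisimple $p$-element of a universal quasisimple group $G$ of Lie type,
and $\phi$ a non-trivial irreducible cross-characteristic representation of $G$ in
characteristic other than $p$. If Sylow $p$-subgroups are cyclic, we prove that the
minimal polynomial of $\phi(g)$ has degree $\min(|g|,\dim\phi)$. This decides all the
cases left open by Tiep and Zalesski. With no assumption on Sylow subgroups, the degree
is the order of $g$ modulo $Z(G)$, unless $\phi$ is a Weil representation, or $G$ is
$\SL_2(q)$ or one of five small groups.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

This paper sharpens the main results of Tiep and Zalesski \cite{TZ3}, and then removes
their hypothesis on Sylow subgroups. Throughout, $G=\mathbf G^\sigma$ is a quasisimple
group, where $\mathbf G$ is a simple, simply connected algebraic group in
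characteristic $r$ and $\sigma$ is a Steinberg endomorphism. Further, $\phi$ is a
non-trivial irreducible representation of $G$ over an algebraically closed field of
characteristic $\ell\ne r$, and $g\in G$ is a $p$-element for a prime $p\neq r,\ell$.
The degree $\deg\phi(g)$ of the minimal polynomial of $\phi(g)$ is then the number of
its distinct eigenvalues.

\begin{theorema}\label{A}
If Sylow $p$-subgroups of $G$ are cyclic, then $\deg\phi(g)=\min(|g|,\dim\phi)$.
\end{theorema}

Lower bounds for such degrees originate in the work of Hall and Higman \cite{HH} on
$p$-solvable groups. For quasisimple groups with cyclic Sylow $p$-subgroups,
characteristics $0$ and $p$ were treated by Zalesski \cite{Z1}. For classical groups,
Di Martino and Zalesski \cite{DZ} dealt with elements of parabolic subgroups. Tiep and
Zalesski \cite{TZ1} then proved for these groups that $\deg\phi(g)\ge(1-1/p)o(g)$ with
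a few exceptions, where $o(g)$ is the order of $g$ modulo $Z(G)$. Exceptional groups of
BN-pair rank at most $2$ are the subject of \cite{TZ2}. See \cite{Z2} for a survey.

The closest earlier work is \cite{TZ3}. It shows that $\deg\phi(g)\ge|g|-1$ when Sylow
$p$-subgroups are cyclic and $G$ is not of type $A_1$, and confines equality to seven
families of pairs $(G,g)$. Which of these really occur, and for which $\phi$, is left
open there. The answer is as follows.

\begin{theorema}\label{B}
Suppose that Sylow $p$-subgroups of $G$ are cyclic. Then $\deg\phi(g)<|g|$ if and only
if one of the following holds.
\begin{enumerate}[\rm(i)]
\item $G=\SL_n^\ep(q)$, $n$ is an odd prime, $|g|=(q^n-\ep)/(q-\ep)$ and
$\dim\phi=|g|-1$.
\item $G=\Sp_{2n}(q)$, $q$ is odd, $n\ge1$ is a $2$-power, $|g|=(q^n+1)/2$ and
$\dim\phi=|g|-1$.
\item $G=\SL_2(q)$, $q$ is even, $|g|=q+1$ and $\dim\phi\in\{q-1,q\}$.
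\item $G=\SL_3(2)\cong\mathrm{PSL}_2(7)$, $|g|=7$ and $\dim\phi=3$.
\end{enumerate}
\end{theorema}

Our last theorem makes no assumption on Sylow subgroups.

\begin{theorema}\label{C}
If $\deg\phi(g)<o(g)$, then one of the following holds.
\begin{enumerate}[\rm(i)]
\item $\phi$ is a Weil representation of $\SL_n(q)$, $\SU_n(q)$, or $\Sp_{2n}(q)$ with
$q$ odd.
\item $G$ is $\SL_2(q)$, $\SL_3(2)$, $\SU_4(2)$, $\SU_5(2)$, $\Sp_4(3)$ or $\Sp_6(2)$.
\end{enumerate}
\end{theorema}

In particular, $\deg\phi(g)=o(g)$ for all groups of exceptional type; the extension of
\cite{TZ1} to these groups is mentioned in \cite{TZ3} as work in preparation. In (i)
and (ii) the Brauer characters are known, so the eigenvalues can be read off. We do not
treat $\ell=p$, nor exceptional covering groups.

The main obstacle is that decomposition numbers are unknown for unitary groups and
$E_8(q)$. We avoid them by writing the Brauer character value at $g$ as a sum over
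unipotent elements, and estimating the sum by the Cauchy--Schwarz inequality. The
decomposition of a module over a Heisenberg subgroup that we use for this goes back to
\cite{LS}, and was developed in \cite{HM,GMST}. The use of field extension subgroups
and of pairs of commuting subgroups follows \cite{TZ1,TZ3}.

\medskip
\emph{Notation.} We write $V$ for the module afforded by $\phi$ and $\be$ for its Brauer
character. If $X$ is a subgroup and $\lam$ a linear character of it, then $V^X$ is the
fixed subspace and $V_\lam$ the $\lam$-eigenspace. A \emph{factor} is a composition
factor. The restriction of a character $\chi$ to $\ell'$-elements is $\chi^\circ$. As
usual $\SL^+=\SL$ and $\SL^-=\SU$. \emph{Weil representations} are the non-trivial
factors of the reductions of the complex ones \cite{Ge}. Spin groups have natural module
of dimension at least $7$, with $q$ odd if this dimension is odd. Passing from an
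irreducible module of $\lan g\ran\SL_n^\ep(q)$ to one of $\GL_n^\ep(q)$ above it does
not change the set of eigenvalues of $g$; see \cite[Lemma 2.1]{TZ1}.

\section{Preliminaries}

We use the Hall--Higman--Shult theorem in the following form.

\begin{lemma}\label{hhs}
Let $X$ be a finite group with an irreducible module $V$ in characteristic
$\ell\neq p,r$. Let $x\in X$ be a $p$-element with $N=o(x)>1$ normalizing an
$r$-subgroup $R$, and set $z=x^{N/p}$, $S=[R,z]$. Suppose that $x$ has fewer than $N$
eigenvalues on an $\lan x\ran R$-submodule $M$ of $V$. Let $E$ be a non-trivial
irreducible constituent of $M|_S$, with stabilizer $\lan h\ran$ in $\lan x\ran$. Then
$S/\ker E$ is extraspecial, $h$ is irreducible on its Frattini quotient,
$o(h)=\dim E+1$, and $h$ has $o(h)-1$ eigenvalues on every extension of $E$.
\end{lemma}

\begin{proof}
On the sum of the conjugates of the $E$-isotypic component, $x$ has
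$|\lan x\ran:\lan h\ran|$ times as many eigenvalues as $h$ has on that component. So
$z\in\lan h\ran$, and $h$ has fewer than $o(h)$ eigenvalues there. The same count shows
that $z$ centralizes every characteristic abelian subgroup of $\bar S=S/\ker E$. By
\cite[(24.7)]{A}, $\bar S$ is special with center $C_{\bar S}(z)$. This center is
cyclic, so $\bar S$ is extraspecial. Now apply \cite[Ch.~IX, Theorem 3.2]{HB}.
\end{proof}

In particular, if $R$ is abelian then $S$ acts trivially on $M$ (\emph{Higman's lemma}).
By \cite[Lemma IX.2.7]{HB}, the conclusion also implies that
\begin{equation}\label{cat}
p=2\text{ and }\dim E=r,\qquad\text{or}\qquad r=2\text{ and }\dim E\in\{p-1,8\}.
\end{equation}

Let $G$ be $\SL_n^\ep(q)$ with $n\ge3$, $\Sp_{2n}(q)$ with $n\ge2$ and $q$ odd, a spin
group, or of type $F_4$, $E_6^\ep$, $E_7$, $E_8$. Let $Z$ be a long root subgroup,
$Q=O_r(N_G(Z))$ and $\bar Q=Q/Z(Q)$. Then $Z(Q)=Z$ unless $G=F_4(q)$ with $q$ even, and
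$C_G(Z)/QZ(G)$ is faithful on $\bar Q$. The letter $\psi$ always denotes a non-trivial
character of $Z$. The form $\psi([\cdot,\cdot])$ on $\bar Q$ is non-degenerate.

\begin{lemma}\label{heis}
Suppose that $Z(Q)=Z$.
\begin{enumerate}[\rm(i)]
\item If $A\le Q$ and $A\cap Z=1$, then $V_\psi$ is a free $A$-module.
\item The trace of an $r$-element $u\in C_G(Z)$ on $V_\psi$ has absolute value at most
$|[\bar Q,u]|^{-1/2}\dim V_\psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
There is a single irreducible character of $Q$ over $\psi$. It has degree
$|\bar Q|^{1/2}$ and vanishes off $Z$, which gives (i). Its extensions to $Q\lan u\ran$
have absolute value at most $|C_{\bar Q}(u)|^{1/2}$ at $u$, since $u$ acts monomially on
a basis of the matrix algebra indexed by $\bar Q$.
\end{proof}

For a totally isotropic subspace $W$ of a symplectic ($q$ odd) or unitary space, let
$R_W$ be the unipotent radical of its stabilizer. Characters of $Z(R_W)$ correspond to
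symmetric, respectively Hermitian, forms on $W$, so they have a \emph{rank}. Only ranks
$0$ and $1$ occur in Weil modules, and there is a converse.

\begin{theo}[{\cite[\S2]{GMST}}]\label{gmst}
Let $G$ be $\Sp_{2n}(q)$ with $n\ge2$ and $q$ odd, or $\SU_n(q)$ with $n\ge4$, other
than $\Sp_4(3)$, $\SU_4(2)$. If $V$ is not a Weil module and $\dim W\ge2$, then a
character of $Z(R_W)$ of rank at least $2$ occurs in $V$.
\end{theo}

\begin{lemma}\label{sl2}
Let $q\ge4$ and let $x\in\GU_1(q)^2<\GU_2(q)$ be a $p$-element with $o(x)=n$. On an
irreducible $\GU_2(q)$-module of dimension greater than $1$, $x$ has at least $n-2$
eigenvalues. It has at least $n-1$ if $n=(q+1)/2$, and $n$ if $n<(q+1)/2$.
\end{lemma}

\begin{proof}
The module lifts to a complex one of degree $q-1$, $q$ or $q+1$. The lift contains all
but at most two of the $q+1$ characters of the torus with the given central character.
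\end{proof}

\begin{theo}\label{small}
If $G$ is of type ${}^2B_2$, ${}^2G_2$, ${}^2F_4$, $G_2$ or ${}^3D_4$, then
$\deg\phi(g)=|g|$.
\end{theo}

\begin{proof}
This is \cite[Theorem 1.1]{TZ2}, which leaves open only $G={}^2F_4(8)$, $\ell=3$,
$p=109$, $\dim V<64692$. In a counterexample $\be$ does not lift, so it is constant on
$\lan g\ran\smallsetminus\{1\}$ by \cite[\S3]{TZ2}. Hence $108$ divides $\dim V$. By
\cite{T}, $\dim V\ge\sqrt{q/2}\,(q-1)(q^4+q^3+q)=64624$. This is impossible, as
$598\cdot108<64624$ and $599\cdot108=64692$.
\end{proof}

\section{Cyclic Sylow $p$-subgroups}

Let $e$ be the multiplicative order of $q$ modulo $p$. We start from the following
reduction.

\begin{theo}[{\cite[Theorem B and Proposition 6.1]{TZ3}}]\label{tz}
Let $G\ne\SL_2(q),\SL_3(2)$ have cyclic Sylow $p$-subgroups, and let $\deg\phi(g)<|g|$.
Then $\lan g\ran$ is a Sylow subgroup, $V^g=0$, and one of the following holds.
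\begin{enumerate}[\rm(a)]
\item $G=\SL_n(q)$, $n=e$ is a power of an odd prime $d$, and
$|g|=(q^n-1)/(q^{n/d}-1)$.
\item $G=\SU_n(q)$ and $e=2k$, where $k\in\{n,n-1\}$ is odd.
\item $G=\Spin_{2n}^-(q)$, $\Spin_{2n+1}(q)$ or $\Spin^+_{2n+2}(q)$, $n\ge5$ is odd and
$e=2n$.
\item $G=\Sp_{2n}(q)$, $q$ is odd, $n$ is a $2$-power and $|g|=(q^n+1)/2$. If $n=2$,
then $\dim V=|g|-1$.
\item $G=E_6(q)$ and $e=9$, or $G\in\{{}^2E_6(q),E_7(q)\}$ and $e=18$.
\item $G=E_8(q)$ and $|g|=\Phi_e(q)$ with $e\in\{15,20,30\}$.
\end{enumerate}
\end{theo}

\emph{Until the end of Section~\ref{exc} we assume the hypotheses of this theorem.} Thus
$g$ also has no fixed vector on any factor of $V|_H$, whenever $g\in H\le G$.

In the next lemma $G$ is $E_8(q)$, or is replaced by $\GL_n^\ep(q)$ with $n$ odd. All
non-identity powers of $g$ are then regular, with the same centralizer $T$. Let $\QC$ be
the Green function of $T$ and $\UC$ the set of unipotent elements of $G$. For a function
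$f$ on $\UC$ put
$$\rho(f)=\frac{|T|}{|G|}\sum_{u\in\UC}f(u)\QC(u).$$
By the orthogonality relations \cite{DL}, $\rho(1)=1$ and $\rho(\QC)=|N_G(T):T|$. We
identify $G$ with its dual. By \cite{BM}, $\be$ is an integral combination of the
$\chi^\circ$ with $\chi\in\mathcal E_\ell(G,s)$, for some semisimple $\ell'$-element
$s$.

\begin{lemma}\label{green}
The element $s$ is conjugate to a $p'$-element of $T$, and
\begin{equation}\label{zero}
\be(1)+(|g|-1)\rho(\be)=0,\qquad \be(g)=\rho(\be).
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $p$ divides $|s|$. Then $s$ is regular and $\be=\pm R_T^G(\theta)^\circ$,
with $\theta$ non-trivial on $g$. So $\be|_{\lan g\ran}$ is a multiple of the regular
character, plus or minus a sum of $|N_G(T):T|$ non-trivial characters. As $V^g=0$, we
get $|G:T|_{r'}=|N_G(T):T|$, which is false for $G\ne\GL_3(2)$.

So $p\nmid|s|$. Let $\chi\in\mathcal E_\ell(G,s)$ and $1\ne x\in\lan g\ran$. By
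\cite[7.6]{DL}, $\chi(x)=\sum_\theta(\chi,R_T^G(\theta))\theta(x)$, and $\theta(x)=1$ in
every non-zero term. The function $\sum_\theta R_T^G(\theta)$ equals $|T|\QC$ on $\UC$
and vanishes elsewhere. Hence $\chi(x)=\rho(\chi)$, and so $\be(x)=\rho(\be)$. Now
\eqref{zero} expresses $V^g=0$. It shows that $\rho(\be)\ne0$, so $s$ is conjugate into
$T$.
\end{proof}

\section{Linear and unitary groups}

\subsection{Linear groups}

\begin{propo}\label{lin}
In case {\rm(a)}, $n$ is a prime and $\dim V=|g|-1$.
\end{propo}

\begin{proof}
For $\SL_5(2)$ see the tables \cite{Atlas,JLPW}. Otherwise pass to $G=\GL_n(q)$.

(a) Suppose that $s$ is not central. If $n$ is a prime then $T=Z(G)\times\lan g\ran$,
contrary to Lemma \ref{green}. So $n\ge9$, and $C=C_G(s)=\GL_{n/k}(q^k)$ with $k\ge3$. By
\cite{BR}, $\be=\pm R_C^G(\be_0)$ for an irreducible Brauer character $\be_0$. Thus
$\be(1)=|G:C|_{r'}\be_0(1)$ and $|\be(g)|\le k\be_0(1)$. This contradicts \eqref{zero},
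because $|G:C|_{r'}\ge(q^{n-1}-1)(q^{n-2}-1)>nq^n$.

(b) After tensoring with a linear character, $\be=\sum a_\lam\chi_\lam^\circ$, where the
$\chi_\lam$ are the unipotent characters. By \cite{DJ} (see also \cite{BDK}), the
combination $\sum a_\lam s_{\lam'}$ of Schur functions is the formal character of a
simple module $L$ of the $q$-Schur algebra $S(n,n)$. For $J\subseteq\{1,\dots,n-1\}$, let
$\al(J)$ be the composition of $n$ whose proper partial sums form the complement of $J$.
Let $m_J$ be the multiplicity of the weight $\al(J)$ in $L$, and put
$w_J=\prod_{j\in J}(q^j-1)$. Then
\begin{equation}\label{gl}
\be(1)=\sum_Jw_Jm_J,\qquad\be(g)=\sum_J(-1)^{|J|}\frac n{n-|J|}\,m_J .
\end{equation}
It suffices to check this for $\chi_\lam$. There $m_J$ counts the standard
$\lam$-tableaux whose descent set contains $J$, so the first formula reads
$\chi_\lam(1)=\sum q^{\rm maj}$. Also $\chi_\lam(g)=\lan s_\lam,p_n\ran$, so the second
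is Newton's identity $p_n=\sum_J(-1)^{|J|}\al(J)_1e_{\al(J)}$, averaged over
rearrangements of the parts.

(c) Suppose that $\mu=(2,1^{n-2},0)$ is not the highest weight of $L$. Write $m_2$,
$m_3$, $m_{22}$ for the multiplicities of $\mu$, $(3,1^{n-3})$, $(2,2,1^{n-4})$. The
$\mu$-weight space is spanned by images of the weight spaces for
$\mu+k(\ep_i-\ep_{i+1})$, $k\ge1$. These vanish unless $k=1$ and $i\le n-2$. Hence
$m_2\le m_3+(n-3)m_{22}$, and the terms of $\be(g)$ with $|J|\in\{1,2\}$ add up to
$$-nm_2+nm_3+\tfrac12n(n-3)m_{22}\ge-\tfrac12n(n-3)m_{22}.$$
For $n=3$ this gives $\be(g)\ge0$, contrary to \eqref{zero}.

Let $n\ge5$, and note that $|g|-1\le q(q^{n-1}-1)/(q-1)$. The sum of the $w_J$ of type
$(2,2,1^{n-4})$ exceeds $\frac12n(n-3)(|g|-1)$. For $(n,q)=(7,2)$ this reads
$2046>1764$. Otherwise the sets containing $n-1$ suffice, since
$\sum_{i\le n-3}(q^i-1)>qn(n-3)/(2q-2)$.

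Next let $|J|\ge3$ be odd, so that $n-|J|\ge2$. Put $X=(q-1)(q^{n-1}-1)$; then $X>n^2$
and $|g|-1\le2X$. For $J'=\{n-j:j\in J\}$ we have $m_{J'}=m_J$ and
$$\tfrac12(w_J+w_{J'})\ge X^{|J|/2}>nX\ge(|g|-1)n/(n-|J|).$$
Altogether, \eqref{gl} gives $\be(1)+(|g|-1)\be(g)>0$, a contradiction.

(d) So $V$ is the non-trivial factor of the permutation module on the
$M=(q^n-1)/(q-1)$ points. Then $\be(1)=M-i$ and $\be(g)=-i$ with $i\in\{1,2\}$, and
\eqref{zero} gives $M=i|g|$. As $M$ is odd, $i=1$ and $n=d$.
\end{proof}

\subsection{Unitary groups}

For odd $j$ let $G_j=\GU_j(q)$, and let $\UC_j$ be the set of its $q^{j(j-1)}$ unipotent
elements. For $j\ge3$ fix a hyperbolic pair $(e_1,f_1)$, with pointwise stabilizer
$G_{j-2}$. Let $P$ be the stabilizer of $\lan e_1\ran$, $Q=O_r(P)$ and $Z=Z(Q)$. Linear
characters of $Q$ are labelled by vectors $v\in\lan e_1,f_1\ran^\perp$. Every
$G_j$-module $M$ decomposes over $QG_{j-2}$ as
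\begin{equation}\label{dec}
M=M^Q\oplus\bigoplus_{v\ne0}M_v\oplus\bigoplus_{\psi}W_\psi\otimes DM .
\end{equation}
Here $W_\psi$ is the Weil module of dimension $q^{j-2}$ \cite{Ge}. The $G_{j-2}$-module
$DM$ is the same for all $q-1$ characters $\psi$, as these are permuted transitively by a
torus centralizing $G_{j-2}$. Let $a(M)$ and $a'(M)$ be $\dim M_v$ for $v\neq0$ isotropic
and non-isotropic, respectively, with $a(M)=0$ if $j=3$. Put
$\de(M)=a(M)+(q-1)a'(M)$.

Let $\om_j$ be the unipotent Weil character, of degree $(q^j-q)/(q+1)$. On unipotent
elements we have $\om_j^Q=\om_{j-2}$ and $D\om_j=1$. Also $\de(\om_j)=0$, $\om_1=0$ and
$\rho(\om_n)=\om_n(g)=-1$.

\begin{lemma}\label{str}
Let $j\ge5$. Then
\begin{enumerate}[\rm(i)]
\item $\de(M)=\dim D^2M$;
\item $(DM)^Q\cong D(M^Q)\oplus E$ with $\dim E\le(q+1)a(M)/q^{j-4}$;
\item $a(M^Q)\le a(M)$ and $a'(M^Q)\le a'(M)$.
\end{enumerate}
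(In each case $Q$ is taken in the group that acts.)
\end{lemma}

\begin{proof}
Take a second hyperbolic pair $(e_2,f_2)$ orthogonal to the first, with corresponding
subgroups $Q_2,Z_2$ of $G_j$. Put $Y=Q\cap Q_2$, $R=Q\cap\GU(\lan e_2,f_2\ran^\perp)$ and
$R_2=Q_2\cap G_{j-2}$. By \cite{Ge}, $R_2$ acts trivially on $W_\psi^Y$, which is the
Weil module $W'_\psi$ of $RG_{j-4}$.

(i) The characters of rank $2$ of $ZYZ_2$ are conjugate, so they have a common
multiplicity $b$ in $M$. Taking one that is trivial on $Y$ gives
$b=q^{2(j-4)}\dim D^2M$. Now take the $q$ characters that are trivial on $Z$ and have a
given non-trivial restriction to $Y$. This gives
$qb=\sum_{(v,e_2)=1}\dim M_v=q^{2j-7}\de(M)$.

(ii) We have $M^{YR}=M^Q\oplus\bigoplus_{0\ne v\in\lan e_2\ran}M_v$. Take the
$\psi$-eigenspace of $Z_2$ on both sides. By \eqref{dec} for $e_2$, the left side gives
$W'_\psi\otimes(DM)^Q$. The right side gives $W'_\psi\otimes D(M^Q)$ and a summand of
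dimension at most $(q^2-1)a(M)/(q-1)$.

(iii) The space $(M^Q)_v$ consists of $R$-fixed vectors in the sum of the eigenspaces of
$Q_2$ labelled by $v+\lan e_1\ran$. As $R$ permutes these transitively, $(M^Q)_v$
projects injectively to one of them.
\end{proof}

For $u\in\UC_j$ let $\pi(u)\ge1$ be the number of isotropic $1$-spaces fixed by $u$, with
$\pi=1$ if $j=1$. Let $\|f\|^2$ be the mean of $\pi|f|^2$ over $\UC_j$, and put
$\kappa=q^2/(q^2-1)$.

\begin{lemma}\label{rec}
Let $j\ge3$, let $\mu$ be the Brauer character of $M$, and let $c,t$ be constants. Then
$$\|\mu-c-t\om_j\|^2\le\kappa\bigl(\|\mu^Q-c-t\om_{j-2}\|^2+(q-1)\|D\mu-t\|^2
+q^2a(M)^2+(q^2-1)a'(M)^2\bigr).$$
The last two terms in the bracket add up to at most $q^2\de(M)^2$.
\end{lemma}

\begin{proof}
The mean of $\pi$ is $(q^j+1)(q^{j-1}-1)/((q^2-1)q^{2j-3})<\kappa$. So $\|f\|^2$ is at
most $\kappa$ times the mean of $|f|^2$ over $P\cap\UC_j=Q\,\UC_{j-2}$. Let
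$f=\mu-c-t\om_j$ and $u\in\UC_{j-2}$. By \eqref{dec} and the orthogonality relations for
$Q$, the mean of $|f|^2$ over $Qu$ is
$$|\mu^Q(u)-c-t\om_{j-2}(u)|^2+(q-1)|D\mu(u)-t|^2+\sum_{uv=v\ne0}|{\rm tr}(u,M_v)|^2 .$$
On average $u$ fixes at most $(q^2-1)\kappa=q^2$ non-zero isotropic vectors. There are
$(q-1)q^{j-3}(q^{j-2}+1)$ non-isotropic vectors, each fixed with probability
$q^{-2(j-3)}$. So on average $u$ fixes at most $q^2-1$ of those.
\end{proof}

\begin{lemma}\label{cs}
Let $n\ge5$ be odd and $\nu=2+(n-2)/(q^2+1)$. Then $|\rho(f)|^2\le\nu\|f\|^2$ on $G_n$.
\end{lemma}

\begin{proof}
We have $|T||\UC_n|/|G_n|=\prod_{i<n}(1-(-q)^{-i})^{-1}<1$. By the Cauchy--Schwarz
inequality it suffices to show that $\rho(\QC/\pi)\le\nu$. The classes of Jordan type
$(n)$ and $(n-1,1)$ have centralizers of order $q^{n-1}(q+1)$ and $q^n(q+1)^2$, and $\QC$
takes the values $1$ and $q+1$ on them \cite{K}. So they contribute
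$(1+q^{-n})(2q+1)/(q+1)<2$ to $\rho(\QC)=n$. Every other unipotent element fixes a
totally isotropic $2$-space pointwise, and so has $\pi\ge q^2+1$.
\end{proof}

\begin{propo}\label{uni}
In case {\rm(b)}, $n$ is an odd prime, $|g|=(q^n+1)/(q+1)$ and $\be=\om_n^\circ$.
\end{propo}

\begin{proof}
For $n=3$ this is \cite[Proposition 6.1]{TZ1}, and for $\SU_5(2)$ see \cite{Atlas,JLPW}.
In parts (a)--(d) let $n=2m+1\ge5$, and pass to $G_n$.

(a) Put $V_0=V$ and $V_{i+1}=V_i^Q$. For $0\le i<m$ let $M_i=DV_i$, with Brauer character
$\mu_i$, and let $t_i$ be the dimension of the fixed space of a Sylow $r$-subgroup on
$M_i$. Set
$$\de=\de(V),\qquad c=\dim V_m,\qquad t=t_{m-1},\qquad f=(\be-c-t\om_n)|_{\UC_n}.$$
By Lemma \ref{str}, $0\le t_i-t_{i+1}\le(q+1)\de/q^{n-2i-4}$. Hence
$0\le t_i-t\le q\de/(q-1)$. Equation \eqref{zero} becomes
\begin{equation}\label{sum}
c|g|+t\bigl(\om_n(1)+1-|g|\bigr)+\bigl(f(1)+(|g|-1)\rho(f)\bigr)=0 .
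\end{equation}
The first two summands are non-negative, as $|g|-1\le\om_n(1)$. We claim that
\begin{equation}\label{claim}
f=0\qquad\text{or}\qquad f(1)>\om_n(1)|\rho(f)| .
\end{equation}
Since $\dim M_i\ge t$ for all $i$, \eqref{dec} gives $\dim V_1\ge c+t\om_{n-2}(1)$. The
natural module of $G_{n-2}$ has $I=(q^{n-2}+1)(q^{n-3}-1)$ non-zero isotropic vectors,
and at least $(q-1)I$ non-isotropic ones. Therefore
\begin{equation}\label{dim}
f(1)\ge I\de+(q-1)q^{n-2}(\dim M_0-\dim M_0^Q).
\end{equation}

(b) Let $n\ge7$. As $\dim M_0-\dim M_0^Q\ge(q-1)q^{n-4}\de$, we get
$$f(1)\ge\bigl(q^{2n-6}(q^2-q+1)-q^{n-2}\bigr)\de\ge q^{2n-3}\de/(q+1).$$
Let $M$ be $M_i$, or be obtained from it by taking $Q$-fixed points repeatedly. By Lemma
\ref{str}, $\dim DM\le\de$ and $\de(M)\le\dim D^3V\le\de/q$. So $m-1-i$ applications of
Lemma \ref{rec} give
$$\|\mu_i-t\|^2\le\kappa^{m-1-i}\bigl((t_i-t)^2+(m-1-i)q\de^2\bigr).$$
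Applying the same lemma $m$ times to $f$, we obtain
$$\|f\|^2\le\sum_{i=0}^{m-1}\kappa^{i+1}\bigl(q^2\de^2+(q-1)\|\mu_i-t\|^2\bigr)
\le\kappa^mq^2\de^2\,\frac{m(m+3)}2 .$$
Now $\nu\kappa^mm(m+3)/2\le q^{4m-6}$. Indeed, both sides are $64$ for $(m,q)=(3,2)$. The
left side decreases with $q$, and grows by a factor less than $16$ when $m$ increases by
$1$. So $|\rho(f)|\le q^{n-3}\de$ by Lemma \ref{cs}. As $\om_n(1)<q^n/(q+1)$, this proves
\eqref{claim} if $\de>0$. If $\de=0$ then $\|f\|=0$.

(c) Let $n=5$ and $q\ge3$, and put $\gamma=a'(M_0)$. The same steps, with
$a'(V_1)\le\de/(q-1)$, give
$$\|f\|^2\le\kappa^2\Bigl(\Bigl(q^2+\frac{q^2+q+1}{q-1}+(q-1)^2\Bigr)\de^2
+(q-1)(q^2-1)\gamma^2\Bigr).$$
The inner bracket is at most $3q^2$, and $\nu\kappa^2<3$. Hence
$|\rho(f)|\le3q\de+(q-1)\sqrt{3q+3}\,\gamma$. On the other hand
$\dim M_0-\dim M_0^Q=q(q-1)\de+(q^2-1)\gamma$, so by \eqref{dim}
$$\frac{f(1)}{\om_5(1)}\ge\frac{q^5+q^3+q+1}{q^3+q}\,\de+\frac{q^2(q^2-1)}{q^2+1}\,\gamma .$$
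For $q\ge3$ both coefficients exceed those in the bound for $|\rho(f)|$, and
\eqref{claim} follows.

(d) By \eqref{sum} and \eqref{claim}, $f=0$, $c=0$ and $|g|=(q^n+1)/(q+1)$. So $n$ is a
prime by Zsigmondy's theorem, and $s$ is central by Lemma \ref{green}. After tensoring
with a linear character, $\be$ is a combination of unipotent characters
\cite[Theorem 5.1]{GH}. These are linearly independent on $\UC_n$. Hence
$\be=t\om_n^\circ$, and $t=1$ by irreducibility.

(e) Finally let $n=2m+2$. Then $g\in H=\SU_{n-1}(q)$, and all factors of $V|_H$ afford
$\om_{n-1}^\circ$. For $\dim W=m$, every character of $Z(R_W)$ in $\om_{n-1}$ has rank
exactly $1$. Take $W'\supset W$ totally isotropic of dimension $m+1$. A character of
$Z(R_{W'})$ in $V$ is then a Hermitian form that has rank exactly $1$ on every hyperplane
of $W'$. But a form of rank at most $1$ vanishes on some hyperplane. So does any form if
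$m=1$, while for $m>1$ a form of larger rank has rank at least $2$ on some hyperplane.
This is a contradiction.
\end{proof}

\section{Orthogonal and symplectic groups}

\begin{propo}\label{ort}
Case {\rm(c)} does not occur.
\end{propo}

\begin{proof}
Here $g$ lies in a subgroup $H=\SU_n(q)$, and all factors of $V|_H$ afford $\om_n^\circ$
by Proposition \ref{uni}. The subgroups $Z$, $Z_2$ of $H$ are long root subgroups of $G$.
Let $1\ne u\in Z_2$. Its trace on $W_\psi$ is $-q^{n-3}$, so its trace on $V_\psi$ is
$-q^{-1}\dim V_\psi$. For the group $G$, however, $\bar Q$ is the sum of two copies of an
orthogonal space on which $u$ acts as a long root element. So $|[\bar Q,u]|=q^4$, which
contradicts Lemma \ref{heis}(ii).
\end{proof}

\begin{propo}\label{sym}
In case {\rm(d)}, $\dim V=|g|-1$.
\end{propo}

\begin{proof}
Let $n\ge4$ and $q_1=q^{n/2}$. Then $g\in H=\Sp_4(q_1)$. By Theorem \ref{tz}(d), all
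factors of $V|_H$ have the minimal dimension $(q_1^2-1)/2$, so they are Weil modules. Let
$W$ be a maximal totally isotropic subspace for $H$, and hence for $G$.

Suppose that $V$ is not a Weil module. By Theorem \ref{gmst} it contains a character
$\sum_{i=1}^kc_iv_i\otimes v_i$ of $R_W$ with $k\ge2$ and $c_i\in\FF_q^\times$.
Conjugating by $\GL_n(q)$, we may take the $v_i$ to be any $\FF_q$-independent vectors of
$W^*=\FF_{q_1}^2$. The restriction to $R_W\cap H$ is the same tensor, formed over
$\FF_{q_1}$. Put at least one and at most $n/2$ of the $v_i$ on each of the two
coordinate axes. We can arrange that $\sum c_iv_i^2\ne0$ on each axis: if this sum
vanishes then it has two terms $v_1,v_2$, and one of the substitutions
$v_1\mapsto v_1\pm v_2$ changes it. The restriction then has rank $2$, a contradiction.

So $\dim V=(q^n\pm1)/2$. As $\dim V$ is a multiple of $(q_1^2-1)/2$, the result follows.
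\end{proof}

\section{Exceptional groups}\label{exc}

\begin{propo}\label{e6}
Case {\rm(e)} does not occur.
\end{propo}

\begin{proof}
In $E_7(q)$ the element $g$ lies in a subgroup ${}^2E_6(q)$, so let $G=E_6^\ep(q)$. Then
$g$ lies in a subgroup $H$ of type $\SL_3^\ep(q^3)$, coming from a subsystem $3A_2$ whose
components are permuted cyclically by $\sigma$ \cite[Table 5.1]{LSS}. By Propositions
\ref{lin} and \ref{uni}, every factor of $V|_H$ is the unipotent Weil module of dimension
$q^6+\ep q^3$.

(a) Let $\ep=-$. Then the center $A$ of a Sylow $r$-subgroup of $H$ has no fixed vector
on $V$. It corresponds to three orthogonal roots $\gamma_1,\gamma_2,\gamma_3$ permuted by
$\sigma$. Exactly two roots $\pm\gamma_0$ are orthogonal to all three. Changing the torus
inside the corresponding subgroup $A_1$, we may assume that $\sigma$ fixes $\gamma_0$.
The four roots lie in a subsystem $D_4$, so $\al=\frac12\sum\gamma_i$ is a $\sigma$-fixed
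root. Let $Z$ be its root subgroup. As $(\gamma_i,\al)=1$, we have $A\le Q$ and
$A\cap Z=1$. So $V^A\ne0$ by Lemma \ref{heis}(i), a contradiction.

(b) Let $\ep=+$, and use a maximally split torus of the subsystem subgroup. The roots
outside $3A_2$ are $\pm(\ep_i+\ep'_j+\ep''_k)$ with $1\le i,j,k\le3$. Here
$\ep_i,\ep'_i,\ep''_i$ are the weights of the three natural modules, permuted cyclically
by $\sigma$. Let $Z$ be the root subgroup for $\ep_1+\ep_1'+\ep_1''$. Let $A\le H$
correspond to the roots $\ep_1-\ep_2$ and $\ep_1-\ep_3$, and $B\le H$ to $\ep_2-\ep_3$.
Then $A\le Q$ and $A\cap Z=1$. The eight roots $-\ep_i-\ep'_j-\ep''_k$ with $i,j,k>1$
give a Heisenberg subgroup $C\le Q$ of order $q^9$. It centralizes $A$, and $B$ acts
non-trivially on $C/Z$. So $Z\le[C,B]$.

Let $\lam\ne1$ be a $B$-invariant character of $A$. The Weil module contains no regular
character of the Sylow subgroup $AB$ of $H$, so $B$ acts trivially on $V_\lam$. As $C$
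preserves $V_\lam$, so does $Z$. But $V_\lam\cap V_\psi\ne0$ by Lemma \ref{heis}(i), a
contradiction.
\end{proof}

\begin{propo}\label{e8}
Case {\rm(f)} does not occur.
\end{propo}

\begin{proof}
Let $U$ be a Sylow $r$-subgroup, $c=\dim V^U$ and $f=\be-c$. List the positive roots
$\al_1,\dots,\al_{120}$ by non-increasing height. Let $V_{i,\psi}$ consist of the vectors
fixed by the root subgroups of $\al_1,\dots,\al_{i-1}$ on which the root subgroup $Z$ of
$\al_i$ acts by $\psi$. Then $V=V^U\oplus\bigoplus V_{i,\psi}$, and no two of these
$U$-modules have a common constituent.

Fix $i$. The roots of $Q/Z$ form $28$ pairs with sum $\al_i$. Suppose that $b$ pairs
consist of positive roots. They give a Heisenberg subgroup of $U$ of order $q^{1+2b}$, so
every constituent of $V_{i,\psi}$ has dimension at least $q^b$. Each other pair contains
a root higher than $\al_i$. These roots give a subgroup of $Q$ of order $q^{28-b}$ that
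acts trivially on $V_{i,\psi}$, and freely on $V_\psi$ by Lemma \ref{heis}(i). So
$V_{i,\psi}$ has composition length at most $q^{-28}\dim V_\psi$. Summing squares,
$$(f,f)_U\le120\,q^{-56}\be(1)^2 .$$

The $|G|/(|U|(q-1)^8)$ conjugates of $U$ cover $\UC$, and $|N_G(T):T|\le30$. So the
Cauchy--Schwarz inequality gives $|\rho(f)|^2\le30|T|(f,f)_U$. As $|g|=|T|<2q^8$,
$$|g|^2|\rho(f)|^2\le28800\,q^{-32}\be(1)^2<\be(1)^2 .$$
Since $\rho(\be)=c+\rho(f)$ with $c\ge0$, this contradicts \eqref{zero}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{A} and \ref{B}]
For $\SL_2(q)$ and $\SL_3(2)$ both statements are read off from the Brauer characters.
For the other groups, Theorem \ref{tz} and Propositions \ref{lin}, \ref{uni}, \ref{ort},
\ref{sym}, \ref{e6} and \ref{e8} show that $\deg\phi(g)<|g|$ implies (i) or (ii) of
Theorem \ref{B}. In these Weil modules each non-trivial $|g|$-th root of unity is a
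simple eigenvalue, so $\deg\phi(g)=\dim\phi$. The converse is clear, as $\dim\phi<|g|$ in
each listed case.
\end{proof}

\section{Non-cyclic Sylow $p$-subgroups}

In this section $(G,\phi,g)$ is a counterexample to Theorem \ref{C}. Put $N=o(g)$ and
$z=g^{N/p}$. By Theorem \ref{B}, Sylow $p$-subgroups are not cyclic. The groups of
Theorem \ref{small} are excluded. So are $\SU_3(q)$ and, for $q$ even, $\Sp_{2n}(q)$: for
these Theorem \ref{C} is contained in \cite[Corollary 5.3, Lemma 2.5]{TZ2} and
\cite[Proposition 5.7]{TZ1}. Thus $G$ is one of the groups listed before Lemma
\ref{heis}, and ``exceptional'' will mean of type $F_4$, $E_6^\ep$, $E_7$ or $E_8$.

\subsection{Elements of parabolic subgroups}

\begin{lemma}\label{d}
Let $y\in C_G(Z)\smallsetminus Z(G)$ be semisimple and $|[\bar Q,y]|=q^d$. Then $d\ge2$
is even. For types $F_4$, $E_6^\ep$, $E_7$, $E_8$ we have $d\ge4,8,8,12$, respectively.
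For spin groups, $d\ge4$ if $|y|$ is odd.
\end{lemma}

\begin{proof}
The space $[\bar Q,y]$ is non-zero and non-degenerate. For the exceptional groups,
$\bar Q$ is the module of dimension $14$ (or $8$, for $q$ even), $20$, $32$, $56$ for
$C_3$, $A_5$, $D_6$, $E_7$. We may assume that $y$ is not scalar on it. Then
$\al(y)\ne1$ for a root $\al$ of this group, which can be taken long if $q$ is even. The
weights contain $4$, $6$, $8$, $12$ disjoint pairs $\{\mu,\mu+\al\}$, and each pair
contributes to $d$. If $d=6$ for $A_5$, then $y$ is trivial on the other eight weights.
It then takes two distinct, mutually inverse values on the twelve paired weights, so
$d=12$, a contradiction.

For spin groups, $\bar Q=\FF_q^2\otimes N_0$ with $N_0$ orthogonal of dimension at least
$3$. If $y$ is trivial on $\FF_q^2$ then $d=2\dim[N_0,y]\ge4$. Otherwise
$d\ge\dim N_0$.
\end{proof}

\begin{lemma}\label{line}
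Let $G$ be symplectic or unitary, and let $x$ be a $p$-element normalizing $Z$. Then $x$
has $o(x)$ eigenvalues on $[V,Z]$.
\end{lemma}

\begin{proof}
Suppose not. By Higman's lemma $x^{o(x)/p}$ centralizes $Z$, so it is non-trivial on
$\bar Q$. Take a Levi subgroup of $N_G(Z)$ containing $x$. Its derived subgroup $K$ is
$\Sp_{2n-2}(q)$ or $\SU_{n-2}(q)$, and is quasisimple since the groups in Theorem
\ref{C}(ii) are excluded. Write $V_\psi=W_\psi\otimes M$ with $W_\psi$ the Weil module.
By Theorem \ref{gmst} we can choose $\psi$ so that $K$ is non-trivial on $M$.

Apply Lemma \ref{hhs} to $R=Q$ and $E\subseteq V_\psi$. Then $h$ has at least $o(h)-1$
eigenvalues on $W_\psi$. By the irreducibility statement there, $h$ is not scalar on
$\bar Q$. So $[K,h]=K$, and $h$ has at least two eigenvalues on $M$. Hence $h$ has $o(h)$
eigenvalues on $V_\psi$, and $x$ has $o(x)$ eigenvalues on $[V,Z]$.
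\end{proof}

\begin{propo}\label{par}
The element $g$ lies in no proper parabolic subgroup of $G$.
\end{propo}

\begin{proof}
For linear and spin groups, $p$-elements of parabolic subgroups have $\deg\phi(g)=o(g)$
by \cite[Theorem 1.1]{DZ}. For the other groups, let $g$ lie in a maximal parabolic
subgroup $P$ with unipotent radical $R$, and put $S=[R,z]$. By Higman's lemma, $z$
centralizes $Z(R)$.

(a) Let $G$ be symplectic or unitary, and $R=R_W$. By Lemma \ref{line}, $\dim W\ge2$. The
element $z$ is scalar on $W$ but not central, so $S/Z(R)=W\otimes N_1$ for a non-zero
non-degenerate subspace $N_1$ of $W^\perp/W$. By Theorem \ref{gmst}, $V$ contains a
$P$-orbit of characters of $Z(R)$ of rank $k\ge2$. The constituents $E$ of $V|_S$ over
them all have dimension $|N_1|^{k/2}$. By Lemma \ref{hhs} they therefore have the same
stabilizer $\lan h\ran$. As $P$ is irreducible on $Z(R)$, it follows that $h$ centralizes
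$Z(R)$, and so is scalar on $W$. The Frattini quotient of $S/\ker E$ is then a sum of $k$
subspaces invariant under $h$, contrary to Lemma \ref{hhs}.

(b) Let $G=F_4(q)$ with $q$ even. Then $Z(R)$ contains the root subgroups of the highest
long and the highest short root, $2342$ and $1232$. Every simple factor of the Levi
subgroup moves one of them, and their levels have no common odd prime divisor. So no
non-identity semisimple element of $P$ centralizes $Z(R)$, a contradiction.

(c) For the other exceptional groups, let $Z\le Z(R)$ be the highest root subgroup. The
image of $Q$ in $P/R$ lies in the product of those simple factors of the Levi subgroup
that do not centralize $Z(R)$. As $C_P(Z(R))$ is normal in $P$, the element $z$
centralizes these factors. So $[Q,z]\le R$, and $[Q,z]=[Q,z,z]\le S$. Hence a constituent
$E$ of $V|_S$ that is non-trivial on $Z$ has $\dim E\ge q^{d/2}$, with $d$ as in Lemma
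\ref{d}.

By \eqref{cat} this forces $r=2$ and $\dim E=p-1$. Then $e$ is a $2$-power. Since Sylow
$p$-subgroups are not cyclic, $p-1\le q^2$, or $G=E_8(q)$ and $p-1\le q^4$. Both
contradict Lemma \ref{d}.
\end{proof}

\subsection{Regular elements}

By Proposition \ref{par} and the Borel--Tits theorem, $g$ is regular, and the torus
$T=C_G(g)$ lies in no proper parabolic subgroup. Recall that the order of a regular
semisimple element of a simple adjoint group is at least the Coxeter number. In
particular $N\ge12$ if $G$ is exceptional. The next two lemmas describe configurations
that cannot occur in a counterexample.

\begin{lemma}\label{one}
Let $g$ normalize a quasisimple subgroup $M\ge Z$, where $G$ is not linear. Let $n$ be
the order of the induced automorphism and $y=g^n$. Suppose that $o(y)$ divides $q+1$,
properly if $p=2$. Then $g$ has fewer than $n$ eigenvalues on some irreducible
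$\lan g\ran M$-module that is non-trivial on $M$.
\end{lemma}

\begin{proof}
First, $y$ has $o(y)$ eigenvalues on $[V,Z]$. For symplectic and unitary groups this is
Lemma \ref{line}. For the others, failure would give $q^{d/2}+1\le o(y)$ by Lemma
\ref{hhs}, contrary to Lemma \ref{d}. So each of the $N/n$ eigenspaces of $y$ has an
$\lan g\ran M$-factor that is non-trivial on $M$. As $\deg\phi(g)<N$, the claim follows.
\end{proof}

\begin{lemma}\label{two}
Let $g$ act on commuting quasisimple subgroups $H_1,H_2$ of Lie type in characteristic
$r$ as $p$-elements $g_i\in H_i$. Suppose that one $H_i$ contains a long root subgroup of
$G$, or that $H_1H_2=\Spin_4^-(q)\circ\Spin_4^-(q)$ lies in a subgroup of type
$\Spin_8^+(q)$. Then there are non-trivial irreducible representations $\tau_i$ of $H_i$
with $\deg\tau_1(g_1)+\deg\tau_2(g_2)\le N$.
\end{lemma}

\begin{proof}
We claim that some factor $\tau_1\otimes\tau_2$ of $\lan g\ran H_1H_2$ on $V$ is
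non-trivial on both $H_i$. Suppose not, and let $Z\le H_1$. Then the unipotent elements
of $H_2$, and so $H_2$ itself, act trivially on $[V,Z]$. Hence $H_2$ centralizes
$\bar Q$, which is impossible. In the second case, a Sylow $r$-subgroup of $H_1H_2$ lies
in the subgroup $Q$ of $\Spin_8^+(q)$ and meets $Z$ trivially, so Lemma \ref{heis}(i)
gives the claim.

The eigenvalues of $\tau_i(g_i)$ lie in a coset of the group of $N$-th roots of unity. If
the two sets had more than $N$ elements in total, their product would be a full coset.
\end{proof}

\begin{lemma}\label{irr}
Let $p$ be an odd prime dividing $q+1$, and $n=p^j>1$ with $(n,q)\ne(3,2)$. An
irreducible $p$-element $x\in\GU_n(q)$ has $o(x)=n$ eigenvalues on every irreducible
module $M$ of dimension greater than $1$.
\end{lemma}

\begin{proof}
For $j=1$ this is a case of \cite[Theorem 1.2]{TZ1}. Let $j>1$ and $y=x^{n/p}$. The
centralizer of $y$ is $\GU_{n/p}(q^p)$; let $A$ be a long root subgroup of it. By
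induction it suffices to show that $y$ has $p$ eigenvalues on $[M,A]$. We have
$A\le Z(R_W)$, where $\dim W=p$ and $y$ is irreducible on $W$. Take a character of
$Z(R_W)$ in $[M,A]$. If $y$ moves it, we are done. Otherwise it has rank $p$, and the
constituents of $[R_W,y]$ over it have dimension $q^{(p-1)(n-2p)}>p-1$. Now use Lemma
\ref{hhs}.
\end{proof}

\begin{lemma}\label{nine}
Let $\ell\neq2,3$. An element of order $9$ of $\Sp_6(2)<\SL_6^\ep(2)$ has $9$ eigenvalues
on every non-trivial irreducible $\SL_6^\ep(2)$-module.
\end{lemma}

\begin{proof}
Otherwise all $\Sp_6(2)$-factors have dimension $1$ or $7$, by
\cite[Proposition 5.7]{TZ1}. In dimension $7$ a transvection acts as minus a reflection.
So for distinct commuting transvections $t,u$, the trace of $u$ on the $(-1)$-eigenspace
of $t$ is $-2/3$ times its dimension. As $|[\bar Q,u]|=4$, this contradicts Lemma
\ref{heis}(ii).
\end{proof}

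\begin{lemma}\label{minus}
Suppose that $p$ divides $q+1$, and that $4$ divides $q+1$ if $p=2$. Then $\sigma$ does
not send every root of $T$ to its negative.
\end{lemma}

\begin{proof}
Suppose it does. Then $G$ is not linear, $N$ divides $q+1$, and each long root $\al$ gives
a subgroup $M_\al\cong\SL_2(q)$ normalized by $g$. By regularity $\al(g)\ne1$ and $q>2$.
By Lemmas \ref{one} and \ref{sl2}, $\al(g)$ has order at least $(q+1)/2$ for every long
root $\al$.

If $p$ is odd, all these orders equal $N$. Take two orthogonal long roots. On each of the
two subgroups Lemma \ref{sl2} gives at least $N-1$ eigenvalues if $q$ is odd, and at least
$N-2$ with $N=q+1\ge5$ if $q$ is even. This contradicts Lemma \ref{two}.

Let $p=2$ and $x=g^{(q+1)/4}$. Then $x^4=1$, and $\al(x)\ne1$ for all long roots $\al$.
So the long roots contain no subsystem $A_4$ or $D_4$. If $G$ is $\SU_4(q)$ or
$\Spin_7(q)$, then $x\in\SU_4(q)$ has the eigenvalues $\pm1,\pm i$, whose product is not
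$1$. So $G$ is symplectic. Then $g$ is a sum of non-isomorphic blocks of size $2$ and
order $q+1$, whence $N=(q+1)/2\ge4$. Lemmas \ref{sl2} and \ref{two} again conflict.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
We use the following consequence of Theorem \ref{B}.

$(*)$ \emph{Let $p$ be odd and $e>1$. Suppose that $g$ acts as an element of order $N$ on
a quasisimple classical subgroup over $\FF_{q^{p^j}}$, $j>0$, with cyclic Sylow
$p$-subgroups. Then $(q,ep^j)=(2,6)$.}

Indeed, otherwise $q^{ep^j}-1$ has a Zsigmondy prime divisor. It differs from $p$, but
divides the order listed in Theorem \ref{B}.

\smallskip
(a) \emph{Linear groups.} Here $g$ is irreducible. If $p$ divided $q-1$, this would force
$|g|=(q^n-1)_p$, which does not divide $(q^n-1)/(q-1)$. So $e>1$, $n=ep^j$ with $j>0$,
and $g\in\SL_e(q^{p^j})$. By $(*)$, $G=\SL_6(2)$ and $|g|=9$, contrary to Lemma
\ref{nine}.

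\smallskip
(b) \emph{Other classical groups.} As $g$ stabilizes no non-zero totally singular
subspace, the natural module is an orthogonal sum of non-isomorphic irreducible blocks. In
the orthogonal case there may also be anisotropic eigenspaces for $\pm1$. Define the size
of a block as its dimension in the unitary case, and half its dimension otherwise. On a
block of size $b$, the order of $g$ divides $q^b+1$. If $p=2$, regularity now forces
$4\mid q+1$ and all sizes to be $1$, contrary to Lemma \ref{minus}.

So $p$ is odd. Let $k$ be minimal with $p\mid q^k+1$. The non-trivial blocks have sizes
$kp^i$; let $kp^j$ be the largest. By Lemma \ref{minus}, $(k,j)\ne(1,0)$.

Let $k>1$ and $j=0$. Then $p\ge5$, and there are at least two non-trivial blocks. Each
carries a group $\SU_k(q)$, $\Sp_{2k}(q)$ or $\Spin_{2k}^-(q)$ with cyclic Sylow
$p$-subgroups. Take two, with $g$ of order $N$ on the first. Theorems \ref{A} and \ref{B}
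give at least $N-2$ and $3$ eigenvalues, contrary to Lemma \ref{two}.

Let $j>0$. If $k>1$ or $G$ is symplectic, the largest block carries a subgroup as in
$(*)$, a contradiction. So $k=1$ and $G$ is unitary or orthogonal. On the largest block
$g$ is an irreducible element of $\GU_{p^j}(q)$, and $M=\SU_{p^j}(q)$ contains a long root
subgroup of $G$. The order of $g^{p^j}$ divides $q+1$. So Lemmas \ref{one} and \ref{irr}
give $(p^j,q)=(3,2)$, and $|g|=9$.

If $G$ is orthogonal, then $g$ has one block of dimension $6$ and at most one other
non-trivial block. So $g\in\Omega_8^+(2)\le G$, and the tables \cite{Atlas,JLPW} give $9$
eigenvalues. If $G=\SU_n(2)$, then $n\ge6$ and $\det g=1$ force two blocks of size $3$. On
their sum $g$ acts as an element of order $9$ of $\Sp_6(2)<\SU_6(2)$, contrary to Lemma
\ref{nine}.

\smallskip
(c) \emph{Exceptional groups with $p\nmid q^2-1$.} Here $p\ge5$ and $g$ lies in a Sylow
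$\Phi_e$-torus. This is clear unless $G=E_8(q)$ and $p=5$. In that case a Sylow
$5$-subgroup is monomial in $\SU_5(q^2)$, and its non-diagonal elements have order $5<N$.

The $p$-part of this torus lies in a central product of at least two groups of type
$$\SL_3(q),\quad\Spin_4^-(q),\quad\SL_5(q),\quad\SU_3(q),\quad\Spin_8^-(q),\quad
\SU_5(q),\quad{}^3D_4(q)$$
for $e=3,4,5,6,8,10,12$, respectively; see \cite[Table 5.1]{LSS}. These have cyclic Sylow
$p$-subgroups, and any two satisfy the hypothesis of Lemma \ref{two}. The group $\SL_3(2)$
does not arise, as $N\ge12$. By regularity all components of $g$ are non-trivial, and one
has order $N$. As in (b), this contradicts Lemma \ref{two}.

\smallskip
(d) \emph{Exceptional groups with $p\mid q^2-1$.} Choose $\ep=\pm1$ with $q\equiv\ep$
modulo $p$, or modulo $4$ if $p=2$. If $p$ is odd and $G=E_6^{-\ep}(q)$, then $g$ lies in
a subgroup $F_4(q)$, which reduces us to that group. Let $\mathcal W$ be the Weyl group.
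Then $\sigma$ acts on $C_{\mathbf G}(g)$ as $t\mapsto w(t)^q$, where $w\in\pm\mathcal W$
has no eigenvalue $1$. Put $v=\ep w$. As $g=v(g)^{\ep q}$ and $C_{\mathcal W}(g)=1$, the
order of $v$ is a $p$-power, and so is at most $9$.

If $v$ has no eigenvalue $1$, then $\sum_{i<|v|}v^i=0$, whence $|g|$ divides $|v|$. This
contradicts $N\ge12$. So $v$ has a fixed vector and $\ep=-1$. Moreover $v\in\mathcal W$.
Otherwise $p=2$ and $w$ is a $2$-element of the Weyl group of $E_6$ without eigenvalue
$1$, which is impossible since $3$ divides $\det(1-w)$. By Lemma \ref{minus}, $v\ne1$.

The roots orthogonal to the fixed space of $v$ form a proper Levi subsystem, whose Weyl
group contains $v$. Let $\Psi$ be a component of it. Then $v$ fixes no non-zero vector in
the span of $\Psi$. As above, the image $\bar g$ of $g$ in the adjoint group of type
$\Psi$ has order dividing $|v|$, and $\bar g$ is regular.

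Let $p=2$. The eigenvalues of $v$ on the span of $\Psi$ have order $4$ or $8$. So
$|\bar g|$ divides $(q^2+1)(q^4+1)$, and hence divides $4$. Then $\Psi$ has Coxeter number
at most $4$, so order $8$ does not occur, and $|\bar g|\le2$. Thus $\Psi=A_1$ and $v$ has
the eigenvalue $-1$, a contradiction.

Let $p$ be odd. Then $\Psi$ has rank at most $7$ and Coxeter number at most $9$. So
$\Psi=A_{p-1}$ with $v$ acting as a Coxeter element. Hence $|v|=p$ and $|g|$ divides
$q^p+1$; in particular $q>2$. If $\Psi$ consists of short roots of $F_4$, then $v$ induces
triality on the long roots. So $g\in{}^3D_4(q)$, contrary to Theorem \ref{small}.
Otherwise $\Psi$ gives a subgroup $M=\SU_p(q)$ containing a long root subgroup, on which
$g$ acts as an irreducible element of $\GU_p(q)$. As $|g^p|$ divides $q+1$, Lemmas
\ref{one} and \ref{irr} give the final contradiction.
\end{proof}

\end{document}
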